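\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\bm}{\mathbf}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\begin{document}
\title{The error term for sums of four squareful numbers}
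\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(B)$ count the primitive solutions of $z_1+\cdots+z_4=0$ in squareful numbers of size at most $B$ whose product is not a square. We prove unconditionally that $N(B)=cB+O(B^{18/19+\eps})$. Using Vojta's inequality, a proof of which has recently been announced, we reduce the exponent to $5/6$. Both bounds remain true if the errors on the individual quadrics that make up $N(B)$ are added in absolute value, and in that form the exponent $5/6$ is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nonzero integer is \emph{squareful} if it is divisible by the square of each of its prime factors. Primitive solutions of $z_1+\cdots+z_k=0$ in squareful numbers are the Campana points of $\PP^{k-2}$ with $k$ general hyperplanes of weight $1/2$. Counting them is a basic test of the Manin-type conjecture of Pieropan, Smeets, Tanimoto and V\'arilly-Alvarado \cite{PSTV}. Van Valckenborgh \cite{VV} obtained an asymptotic formula for $k\geq5$. When $k=4$, the solutions with square product form an accumulating thin set, and so one studies
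\[
N(B)=\#\left\{\bz\in\Z^4_{\rm prim}:
\begin{array}{l}
z_i\text{ squareful and }|z_i|\leq B\text{ for all }i,\\
z_1+\cdots+z_4=0,\quad z_1\cdots z_4\neq\square
\end{array}\right\}.
\]

The main theorem of Shute \cite{Shute} states that $N(B)=cB+O(B^{734/735+\eps})$. Bernert and Diao \cite[Appendix A]{BD} found a gap in the fourth moment estimate on which it rests. They filled the gap, and obtained $N(B)=cB+O(B^{1-\delta})$ for some $\delta>0$, by means of a case of Vojta's truncated inequality. A proof of this inequality has been announced in the preprint \cite{OAI}. Our first result improves the exponent and does not use Vojta's inequality.

\begin{theorem}\label{thm1}
For any $\eps>0$ we have
\[
N(B)=cB+O(B^{18/19+\eps}),
\]
where $c>0$ is given by \eqref{const}.
\end{theorem}

With Vojta's inequality we reach the exponent that we believe to be the true one. We have not checked \cite{OAI}, so we record what we need as Hypothesis~\ref{vojta}. We use it for rational points on arbitrary varieties over $\Q$, whereas \cite{BD} needs only powers of $\PP^1$.

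\begin{theorem}\label{thm2}
Assume Vojta's inequality. Then for any $\eps>0$ we have
\[
N(B)=cB+O(B^{5/6+\eps}).
\]
\end{theorem}

Write $z_i=x_i^2y_i^3$ with $x_i>0$ and $y_i$ square-free, and put $\Delta=y_1\cdots y_4$. In a primitive solution no prime divides three of the $z_i$. Let $\mathcal Y$ be the set of $\by\in(\Z_{\neq0})^4$ with square-free entries such that $\Delta\neq\square$ and no prime divides three entries. Let $N_\by(B)$ be the contribution of $\by\in\mathcal Y$ to $N(B)$. It counts points on the quadric $\sum y_i^3x_i^2=0$. We put
\begin{equation}\label{const}
c=\sum_{\by\in\mathcal Y}c_\by,\qquad
c_\by=\frac{\sigma_\infty(\by)}{16|\Delta|^{3/2}}\prod_p\sigma_p(\by),
\end{equation}
where
\begin{align*}
\sigma_\infty(\by)&=\int_\R\int_{[-1,1]^4}e\Big(\theta\sum_i\sgn(y_i)t_i^2\Big)\,d\bt\,d\theta,\\
\sigma_p(\by)&=\lim_{k\to\infty}p^{-3k}\#\Big\{\bx\bmod p^k:\ p^k\mid\sum_iy_i^3x_i^2,\ p\nmid x_jy_j\text{ for some }j\Big\}.
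\end{align*}
This is Shute's constant, in the form given in \cite{BD}. Clearly $|N(B)-cB|$ is at most
\[
\mathcal E(B)=\sum_{\by\in\mathcal Y}|N_\by(B)-c_\by B|.
\]
Theorems \ref{thm1} and \ref{thm2} are therefore contained in the following result, which also shows in what sense $5/6$ is optimal.

\begin{theorem}\label{thm3}
We have $B^{5/6-\eps}\ll\mathcal E(B)\ll B^{18/19+\eps}$. If Vojta's inequality holds, then $\mathcal E(B)\ll B^{5/6+\eps}$.
\end{theorem}

The counting function of the squareful numbers has terms of order $B^{1/2}$ and $B^{1/3}$ \cite{BG}. We therefore expect $N(B)$ itself to have a secondary term of order $B^{5/6}$. We do not prove this: our lower bound does not exclude cancellation between different quadrics.

As in \cite{Shute}, the proof divides according to the size of $\Delta$. For small $\Delta$ we use the circle method of Duke, Friedlander and Iwaniec \cite{DFI} in Heath-Brown's form \cite{HB}. Call $\ba\in(\Z_{\neq0})^4$ \emph{admissible} if $A=a_1\cdots a_4$ is not a square, no prime divides three of the $a_i$, and any prime dividing two of them does so to the same order. Let
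\[
R_\ba(B)=\#\Big\{\bx\in(\Z_{\neq0})^4:\ \sum_ia_ix_i^2=0,\ \max_i|a_i|x_i^2\leq B\Big\},
\]
and let $\mathfrak S_\ba$ be the singular series \eqref{ss}.

\begin{theorem}\label{thmQ}
Let $\ba$ be admissible. Let $L$ be the least common multiple of the $a_i$, and let $\kappa$ be the square-free number for which $|A|/\kappa$ is a square. Then for $B\geq1$ we have
\[
R_\ba(B)=\frac{\sigma_\infty(\ba)\mathfrak S_\ba B}{|A|^{1/2}}
+O\Big((|A|B)^\eps\Big(B^{1/2}+\frac{B^{3/4}\kappa^{1/4}}{L^{1/2}}\Big)\Big).
\]
\end{theorem}

The outline of the proof follows Browning and Heath-Brown \cite[Section~4]{BHB2} and Shute \cite[Section~4]{Shute}. The main gain comes from using a product weight, for which the sharp cut-off costs only logarithms.

It remains to bound
\[
M(B,D)=\sum_{\by\in\mathcal Y,\ |\Delta|>D}N_\by(B).
\]
Even the optimal fourth moment estimate \cite[Proposition 5]{BD} gives only $M(B,D)\ll B^{1+\eps}D^{-1/4}$, which with Theorem \ref{thmQ} leads to the exponent $9/10$. In Section~\ref{secV} we deduce from Vojta's inequality the expected bound $B^{1+\eps}D^{-1/2}$ for all $D\leq B^{2/5}$. We attach a lattice of tangent vectors to each solution, and show that solutions cannot cluster unless this lattice has a short vector. In Section~\ref{secU} we bound $M(B,D)$ unconditionally. Along the way we prove the fourth moment estimate asserted in \cite{Shute}.

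Section \ref{secV} draws on several earlier ideas. The use of Vojta's inequality for many solutions at once is credited in \cite{BD} to \cite{Jus}. Related arguments with logarithmic forms and with diagonals appear in \cite{Bou,Ell}. McKinnon \cite{McK} derived counting results from the repulsion of points predicted by Vojta's conjecture. Our lattices are close to Pasten's arithmetic derivatives \cite{Pas}, and sorting points by the shape of a tangent lattice goes back to Peyre \cite{Pey}. The slicing in Section~\ref{secU} is a variant of that in \cite{BHB1}. Lattices defined modulo powers of a $y_i$ were used for three summands by Heath-Brown \cite{HB2}.

\subsection*{Notation}
We write $e(t)=e^{2\pi it}$ and $e_q(t)=e(t/q)$, and $|\bw|$ is the maximum norm. The relation $n\sim X$ means $X/2<|n|\leq X$. For $t\in\Q^\times$, $\rad(t)$ is the product of the primes dividing its numerator or denominator. The $p$-adic valuation is $\nu_p$. Implied constants may depend on $\eps$, whose value may change from line to line. We use the divisor bound without comment. We also use the fact that a non-singular quaternary quadratic form which vanishes on a two-dimensional rational subspace has square determinant.

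\section{Large coefficients and Vojta's inequality}\label{secV}

The following is the case of rational points over $\Q$ in \cite[Conjecture 2.3]{Voj}. It is assumed throughout this section.

\begin{hypothesis}[Vojta's inequality]\label{vojta}
Let $X$ be a smooth, projective, geometrically irreducible variety over $\Q$. Let $E$ be a reduced divisor with strict normal crossings, let $\mathcal A$ be an ample divisor, and let $\eps>0$. Fix a positive integer $S$ and a model of $(X,E)$ over $\Z[1/S]$. Then all $P\in X(\Q)$ outside a proper closed subset satisfy
\[
h_{K_X+E}(P)\leq\sum_{\substack{p\nmid S\\ (P\bmod p)\in E}}\log p+\eps h_{\mathcal A}(P)+O(1).
\]
\end{hypothesis}

\begin{proposition}\label{tailV}
For $B,D\geq1$ we have $M(B,D)\ll B^{1+\eps}D^{-1/2}+B^{4/5+\eps}$.
\end{proposition}

We first restate the hypothesis in terms of lattices. Let $U$ be a smooth locally closed subvariety of the torus $\mathbb G_{\rm m}^m$, and let $\bt\in U(\Q)$. Let $H(\bt)$ be the largest height of a coordinate $t_i$. Let $T_U(\bt)\subset\Q^m$ be the image of the tangent space at $\bt$ under $(d\log t_1,\ldots,d\log t_m)$, and put
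\[
\Gamma_U(\bt)=\{\bm v\in T_U(\bt):\ \rad(t_i)v_i\in\Z\text{ for all }i\}.
\]
This is a lattice of rank $\dim U$ in Euclidean space.

\begin{lemma}\label{tangent}
Let $V\subset\mathbb G_{\rm m}^m$ be a closed subvariety over $\Q$, and let $\eps>0$. Then $V(\Q)$ is covered by a finite set and finitely many smooth irreducible locally closed subvarieties $U\subset V$ of positive dimension, such that $\det\Gamma_U(\bt)\ll_{V,\eps}H(\bt)^\eps$ for all $\bt\in U(\Q)$.
\end{lemma}

\begin{proof}
An irreducible variety with a smooth rational point is geometrically irreducible. By Noetherian induction, it therefore suffices to find a dense open $U$ with the stated property when $V$ is geometrically irreducible of dimension $N\geq1$.

By resolution of singularities there is a smooth projective $X$, birational to $V$, on which each $t_i$ is a morphism to $\PP^1$ and $E=\bigcup_it_i^{-1}\{0,\infty\}$ has strict normal crossings. Choose $S$ so that these properties, and the divisors of the $t_i$, extend to a model over $\Z[1/S]$. We also require that every nonzero order of a $t_i$ along a component of $E$ divides $S$.

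The forms $\omega_I=\bigwedge_{i\in I}d\log t_i$ with $\#I=N$ are global sections of $K_X+E$. On a dense open set their values are Pl\"ucker coordinates for $T_U(\bt)$. The determinant of $\Gamma^0=T_U(\bt)\cap\Z^m$ is the height of this subspace, so $\log\det\Gamma^0\leq h_{K_X+E}(\bt)+O(1)$. Moreover $h_{\mathcal A}(\bt)\ll1+\log H(\bt)$ on a dense open set. After shrinking $U$, Hypothesis \ref{vojta} gives
\[
\det\Gamma^0\ll H(\bt)^\eps\prod_{p\nmid S,\ (\bt\bmod p)\in E}p.
\]
It remains to show that each prime in this product divides $[\Gamma_U(\bt):\Gamma^0]$.

Near $\bt\bmod p$, choose \'etale coordinates $\xi_1,\ldots,\xi_N$ over $\Z_{(p)}$ such that $\xi_1,\ldots,\xi_r$ define the components of $E$ through that point. Then $t_i=u_i\prod_{j\leq r}\xi_j^{n_{ij}}$ with local units $u_i$. The vector field $\xi_1\partial/\partial\xi_1$ gives a vector $\bm v\in T_U(\bt)\cap\Z_{(p)}^m$ with
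\[
v_i=n_{i1}+\Big(\frac{\xi_1}{u_i}\frac{\partial u_i}{\partial\xi_1}\Big)(\bt)\equiv n_{i1}\pmod p.
\]
Some $n_{i1}$ is nonzero, and hence prime to $p$. Whenever $n_{i1}\neq0$, the morphism $t_i$ sends the component $\xi_1=0$ to $0$ or $\infty$, so that $p\mid\rad(t_i)$. Thus $\bm v/p$ lies in $\Gamma_U(\bt)\otimes\Z_{(p)}$ but not in $\Gamma^0\otimes\Z_{(p)}$.
\end{proof}

For a solution $\bz$ counted by $N(B)$ we define
\[
\Lambda(\bz)=\{\bw\in\Z^4:\ w_1+\cdots+w_4=0,\ x_iy_i^2\mid w_i\text{ for all }i\}.
\]

\begin{lemma}\label{isolate}
Let $0<\eps<1$ and $\rho_1,\rho_2,\rho_3>0$. Let $\mathcal P$ be a set of solutions counted by $N(B)$, any two of which satisfy $|z_i-z_i'|\leq\rho_i$ for $i\leq3$. Suppose that for no $\bz\in\mathcal P$ is there a nonzero $\bw\in\Lambda(\bz)$ with $|w_i|\leq B^\eps\rho_i$ for $i\leq3$. Then $\#\mathcal P\ll_\eps1$.
\end{lemma}

\begin{proof}
We may assume that $B$ is large and $\mathcal P$ is nonempty. Fix $n>3$ with $14/(n-3)\leq\eps/2$. Consider affine space with coordinates $b_i$ and $z_i^{(k)}$ for $i\leq3$ and $k\leq n$, and put $z_4^{(k)}=-z_1^{(k)}-z_2^{(k)}-z_3^{(k)}$. The linear forms
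\[
b_i\quad(i\leq3),\qquad z_i^{(k)}\quad(i\leq4),\qquad z_i^{(k)}-b_i\quad(i\leq3)
\]
embed the set where none of them vanishes as a closed subvariety $V\subset\mathbb G_{\rm m}^{7n+3}$. This variety depends only on $\eps$. Apply Lemma \ref{tangent} to it with exponent $1/2$.

Fix $\bz^*\in\mathcal P$ and set $b_i=z_i^*+1/(2\lceil B\rceil)$. Each element of $\mathcal P^n$ then gives a point $\bt\in V(\Q)$ with $H(\bt)\ll B^2$. A fixed affine variety of dimension $d$ has $O((\#\Sigma)^d)$ points with all coordinates in a finite set $\Sigma$, as one sees by slicing with coordinate hyperplanes. So the pieces of dimension less than $n$ contain $O((\#\mathcal P)^{n-1})$ of our points. If $\#\mathcal P$ is large enough, one of our points $\bt$ therefore lies on a piece $U$ of dimension $N\geq n$, and $\det\Gamma_U(\bt)\ll B$.

Put $\lambda=B^{14/(n-3)}$. Consider the $\bm v\in T_U(\bt)\otimes\R$ with $|\bm v|\leq\lambda$ whose three $b$-coordinates are at most $B^{-4}$ in size. This space has an orthonormal basis in which $N-3$ vectors have zero $b$-coordinates. Hence these $\bm v$ form a symmetric convex body of volume $\gg\lambda^{N-3}B^{-12}\geq B^2$. By Minkowski's theorem it contains a nonzero $\bm v\in\Gamma_U(\bt)$. Since $\rad(b_i)<B^4$, the $b$-coordinates of $\bm v$ vanish.

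Thus $\bm v$ comes from a nonzero tangent vector $(\bm 0,\bw^{(1)},\ldots,\bw^{(n)})$ to $V$. Choose $k$ with $\bw=\bw^{(k)}\neq\bm 0$, and write $\bz=\bz^{(k)}$. We have $\sum_iw_i=0$, and $w_i$ is an integer multiple of $z_i/\rad(z_i)$. Since $\rad(z_i)\mid x_iy_i$, it follows that $\bw\in\Lambda(\bz)$. Finally, for $i\leq3$,
\[
|w_i|\leq\lambda|z_i-b_i|\leq\lambda\rho_i+\tfrac12.
\]
As $w_i$ is an integer, this gives $|w_i|\leq2\lambda\rho_i\leq B^\eps\rho_i$, a contradiction.
\end{proof}

To choose the $\rho_i$ we use a form of Davenport's lemma on successive minima.

\begin{lemma}\label{dav}
Let $\Lambda\subset\R^3$ be a lattice with successive minima $\lambda_1\leq\lambda_2\leq\lambda_3$ for the maximum norm. There is a permutation $\pi$ such that no nonzero $\bw\in\Lambda$ has $|w_{\pi(j)}|<\lambda_j/7$ for all $j$.
\end{lemma}

\begin{proof}
Take independent vectors attaining the minima, and let $V_j$ be the span of the first $j$. Choose $\bm f_j\in V_j$ and $\pi(j)$ in turn, so that $|\bm f_j|=1$, the coordinates $\pi(1),\ldots,\pi(j-1)$ of $\bm f_j$ vanish, and its coordinate $\pi(j)$ is $1$. Expanding in this triangular basis gives $|\bw|\leq7\max_{i\leq j}|w_{\pi(i)}|$ for $\bw\in V_j$. But a lattice vector in $V_j\setminus V_{j-1}$ has $|\bw|\geq\lambda_j$.
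\end{proof}

\begin{proof}[Proof of Proposition \ref{tailV}]
It suffices to treat the solutions with $z_i\sim B_i\leq B$ and $y_i\sim Y_i$, where now $D=Y_1\cdots Y_4$. We may assume that $B_4$ is the largest $B_i$. Let $\lambda_1\leq\lambda_2\leq\lambda_3$ be the successive minima of $\Lambda(\bz)$ for the norm $\|\bw\|=\max_{i\leq3}|w_i|/B_i$. The four numbers $x_iy_i^2\asymp(B_iY_i)^{1/2}$ have no common factor. So their product is the index of $\Lambda(\bz)$ in $\{\bw\in\Z^4:\sum w_i=0\}$, and Minkowski's second theorem gives
\begin{equation}\label{mink}
(\lambda_1\lambda_2\lambda_3)^{-1}\ll\Big(\frac{B_1B_2B_3}{B_4D}\Big)^{1/2}\leq BD^{-1/2}.
\end{equation}
Put $H=C(BD^{-1/2}+B^{4/5})$, where $C$ is a large constant.

First consider the solutions with $\prod_j\max(1,\lambda_j^{-1})\leq H$. Rescale the first three coordinates by the $B_i$ and apply Lemma \ref{dav}. We sort the solutions into $O(B^\eps)$ classes according to $\pi$ and to powers of two $\mu_j$ with $\mu_j\leq\min(1,\lambda_j)<2\mu_j$. For each class, cover $\prod_{i\leq3}[-B_i,B_i]$ by $O(B^{3\eps}H)$ boxes with sides $\rho_{\pi(j)}=\frac18B^{-\eps}\mu_jB_{\pi(j)}$. By Lemma \ref{isolate} each box contains $O(1)$ solutions of the class. This contribution is acceptable.

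For the remaining solutions \eqref{mink} forces $\lambda_3>1$. Now $\bz$ is a primitive vector of $\Lambda(\bz)$ with $\frac12<\|\bz\|\leq1$. If $\lambda_2>1$, we would have $\lambda_1=\|\bz\|$ and $\prod_j\max(1,\lambda_j^{-1})<2$. Hence $\lambda_2\leq1$ and $\lambda_1\lambda_2<1/H$. Moreover $\bz$ lies in the span of independent vectors $\bw,\bw'$ attaining $\lambda_1,\lambda_2$. Define integers
\[
r_i=\frac{w_i}{x_iy_i^2},\qquad r_i'=\frac{w_i'}{x_iy_i^2},\qquad k_{ij}=r_ir_j'-r_jr_i'.
\]
Then $k_{ij}\ll B(Y_iY_j)^{-1/2}H^{-1}$. So the three products $k_{12}k_{34}$, $k_{13}k_{24}$, $k_{14}k_{23}$ are $O(K)$, where $K=B^2D^{-1/2}H^{-2}$.

The plane $\Pi$ spanned by $\bm r$ and $\bm r'$ contains $\bm u=(x_iy_i)_i$, and $\sum y_iu_ir_i=\sum y_iu_ir_i'=0$. Thus $\bm u$ lies in the radical of the restriction of $\sum y_it_i^2$ to $\Pi$. In particular the Gram determinant vanishes:
\begin{equation}\label{gram}
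\sum_{i<j}y_iy_jk_{ij}^2=0.
\end{equation}
The restriction is not identically zero, since $\Delta\neq\square$. So $\bm u$ spans its radical, and $\bz$ is determined by $\by$ and the $k_{ij}$.

Let $\bz,\bw''$ be a basis for the span of $\bw,\bw'$. Then $k_{ij}=0$ precisely when $w_i''/z_i=w_j''/z_j$. If two of the three products vanished, three of these ratios would agree. As $\sum w_i''=\sum z_i=0$, all four would agree, which is impossible. So we may suppose that $k_{13}k_{24}$ and $k_{14}k_{23}$ are nonzero. There are $O(B^\eps K^2)$ choices for these four integers, and $O(D)$ for $\by$. The Pl\"ucker relation and \eqref{gram} then determine the product and the sum of $y_1y_2k_{12}^2$ and $y_3y_4k_{34}^2$, which leaves $O(1)$ choices for $k_{12},k_{34}$. The number of remaining solutions is therefore $\ll B^\eps DK^2=B^{4+\eps}H^{-4}\leq B^{4/5+\eps}$.
\end{proof}

\section{Large coefficients without Vojta's inequality}\label{secU}

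Our goal here is the following unconditional bound.

\begin{proposition}\label{tailU}
We have $M(B,B^{4/9})\ll B^{18/19+\eps}$.
\end{proposition}

It rests on two estimates. For $X,Y\geq1$ put
\[
S(\alpha)=\sum_{X/2<x\leq X}\ \sum_{Y/2<y\leq Y}\mu^2(y)e(\alpha x^2y^3),\qquad I(X,Y)=\int_0^1|S(\alpha)|^4\,d\alpha.
\]
The first estimate is the one needed for \cite[Proposition 3.2]{Shute}.

\begin{proposition}\label{fourth}
We have $I(X,Y)\ll X^{2+\eps}Y^{8/3+\eps}$.
\end{proposition}

For $X_i,Y_i\geq1$, let $N^*(\bm X,\bm Y)$ count the solutions of $\sum x_i^2y_i^3=0$ with $x_i\sim X_i$ positive, $y_i\sim Y_i$ square-free, $\gcd(x_1,\ldots,x_4)=1$ and $\Delta\neq\square$.

\begin{proposition}\label{slice}
Put $D=Y_1\cdots Y_4$ and $W=X_2X_3X_4$, and suppose that $Z=X_1Y_1$ is the largest of the $X_iY_i$. Then
\[
N^*(\bm X,\bm Y)\ll Z^\eps D\Big(Y_1+\frac{W^{1/2}}{Y_1^{1/2}}+\frac{W}{X_1Y_1^{3/2}}\Big).
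\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{tailU}]
We must bound $N^*(\bm X,\bm Y)$ when $X_i^2Y_i^3\ll B$ and $D\geq B^{4/9}$. Put $P=\prod_iX_iY_i$, so that $P\ll B^2D^{-1/2}$. H\"older's inequality and Proposition \ref{fourth} give
\begin{equation}\label{holder}
N^*(\bm X,\bm Y)\ll B^\eps P^{1/2}D^{1/6}\ll B^{1+\eps}D^{-1/12}.
\end{equation}
This suffices if $D\geq B^{12/19}$. Otherwise we reorder the indices and apply Proposition \ref{slice}. We have $Z\geq P^{1/4}$ and $Y_1\ll B/Z^2$, so its three terms, without the factor $Z^\eps$, are bounded by constant multiples of
\[
BDP^{-1/2},\qquad D^{1/2}P^{3/8}\ll B^{3/4}D^{5/16},\qquad B^{1/2}P^{1/4}\ll BD^{-1/8}.
\]
By \eqref{holder} we may replace the first by its geometric mean with $P^{1/2}D^{1/6}$, which is $B^{1/2}D^{7/12}$. For $B^{4/9}\leq D\leq B^{12/19}$ all three terms are then $O(B^{18/19})$.
\end{proof}

\subsection{Plane sections}

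\begin{lemma}\label{conic}
Let $q$ be a binary quadratic form whose Gram matrix has integer entries with greatest common divisor $g$, and determinant $\delta\neq0$. Let $a\in\Z_{\neq0}$ and $X>0$, and let $\mathcal R\subset\R^2$ be a symmetric convex body. The number of primitive $(\bs,x)\in\Z^3$ with $q(\bs)+ax^2=0$, $\bs\in\mathcal R$ and $x>X/2$ is
\[
\ll|\delta|^\eps\Big(1+\frac{g^{1/2}\operatorname{area}(\mathcal R)}{|a|^{1/2}X}\Big).
\]
\end{lemma}

\begin{proof}
Write $q(\bs,\bs')$ for the bilinear form. After a unimodular change of variables, the first row $(\alpha,\beta)$ of the Gram matrix of $q/g$ has $\alpha\neq0$ and $\gcd(\alpha,\delta)\leq2$. Put $\ell=\alpha s_1+\beta s_2$ and $n=|\delta|/g$. Then $\alpha q(\bs,\bs')\equiv g\ell\ell'\pmod n$, and so every solution has $g\ell^2+\alpha ax^2\equiv0\pmod n$.

For each $p^k\parallel n$, sort the solutions by $j=\min(k,\nu_p(g\ell^2))$. If $j<k$, this fixes $\nu_p(\ell)$ and $\nu_p(x)$, and we sort further by the unit part of $\ell/x$ modulo $p^{k-j}$, which takes at most four values. This gives $O(|\delta|^\eps)$ classes. Two solutions in one class have $g\ell\ell'+\alpha axx'\equiv0\pmod n$, and hence
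\[
n\mid2\big(axx'+q(\bs,\bs')\big).
\]
Over $\R$ we may write $-aq=\xi^2\pm\zeta^2$, since otherwise there are no solutions. Sorting also by the signs of $\xi$ and $\zeta$, we ensure that $aq(\bs,\bs')\leq0$ within each class. Now
\[
\big(axx'+q(\bs,\bs')\big)\big(axx'-q(\bs,\bs')\big)=\delta\det(\bs,\bs')^2.
\]
By primitivity, distinct solutions in one class have $\det(\bs,\bs')\neq0$. The two factors on the left are then at least $n/2$ and $|a|X^2/4$ in size, so $|\det(\bs,\bs')|\gg|a|^{1/2}Xg^{-1/2}$. The vectors $\bs$ of a class lie in a sector of angle less than $\pi$. Consecutive ones span non-overlapping triangles in $\mathcal R$, and the lemma follows.
\end{proof}

In the rest of this subsection we write $\bx'=(x_2,x_3,x_4)$ and $\|\bc\|=\max_{2\leq i\leq4}|c_i|X_i$.

\begin{lemma}\label{cover}
Let $\Lambda\subset\R^3$ be a lattice and put $M=W/\det\Lambda$. There are $O(1+M^{1/2})$ nonzero vectors $\bc$ in the dual lattice, each with $\|\bc\|\ll M^{1/2}$, such that every nonzero $\bx'\in\Lambda$ with $|x_i|\leq X_i$ is orthogonal to one of them.
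\end{lemma}

\begin{proof}
Take a basis of $\Lambda$ which is reduced with respect to the box. There are $L_1\geq L_2\geq L_3$ with $L_1L_2L_3\asymp M$ such that the dual basis has $\|\bc_j\|\ll L_j$. The points in question have coordinates $n_j\ll L_j$, and we may assume $L_1\gg1$.

If $n_3=0$ for all these points, the vector $\bc_3$ suffices, since $L_3\ll M^{1/2}$. Otherwise $L_3\gg1$. If $L_1\geq L_2L_3$, we use $\bc_3$ and the nonzero vectors $n_3\bc_2-n_2\bc_3$. Their number and their norms are $\ll L_2L_3\ll M^{1/2}$. If $L_1<L_2L_3$, then every $L_j$ is $O(M^{1/2})$. The pigeonhole principle gives a nonzero integer solution of $\sum k_jn_j=0$ with $k_j\ll M^{1/2}/L_j$, and we use the $O(M^{1/2})$ vectors $\sum k_j\bc_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{slice}]
Fix $\by$ and put $a_i=y_i^3$. Let $f(\bx')=\sum_{i\geq2}a_ix_i^2$ and $f^*(\bc)=a_2a_3a_4\sum_{i\geq2}c_i^2/a_i$. Let $v$ be the largest divisor of $y_1$ prime to $2y_2y_3y_4$. Every solution has $v^2\mid f(\bx')$.

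Let $p\mid v$. Lift each of the $p+1$ points of the conic $f=0$ over $\mathbb F_p$ to a vector $\bt$ with $p^2\mid f(\bt)$. If $p^2\mid f(\bx')$, then $\bx'$ lies in $p\Z^3$ or in one of the lattices
\[
\{\lambda\bt+p\bw:\ \lambda\in\Z,\ \bw\in\Z^3,\ p\mid f(\bt,\bw)\}.
\]
Each of these has index $p^3$, and on each the bilinear form $p^{-2}f$ is integral, hence unimodular at $p$. Intersecting over $p\mid v$, we obtain $O(v^{1+\eps})$ lattices $\Lambda$ of determinant $v^3$. If $\bc$ is $v^2$ times a vector in the dual of $\Lambda$, then for $p\mid v$ unimodularity gives $\bc=(a_is_i)_i$ with $\bs\in\Lambda\otimes\Z_p$. So $\bc$ is integral and $v^2\mid f^*(\bc)$.

By Lemma \ref{cover}, the solutions therefore lie on $O(Z^\eps(v+(W/v)^{1/2}))$ planes $\bc\cdot\bx'=0$, where
\[
\bc\in\Z^3,\qquad v^2\mid f^*(\bc),\qquad0<\|\bc\|\ll K=(WY_1)^{1/2}.
\]
Discard the planes containing no solution. Then at most one $c_i$ vanishes. Write $\bc=e\bm d$ with $\bm d$ primitive. The restriction $q$ of $f$ to the integer points of the plane has determinant $f^*(\bm d)$. This is nonzero, since otherwise a solution and the radical of $q$ would span a rational line on the quadric. In a basis of these integer points, the box $|x_i|\leq X_i$ cuts out a region of area $O(W/\|\bm d\|)$. So by Lemma \ref{conic} the plane contains
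\begin{equation}\label{perplane}
\ll Z^\eps\Big(1+\frac{g^{1/2}W}{\|\bm d\|X_1Y_1^{3/2}}\Big)
\end{equation}
solutions, where $g$ depends only on $\bm d,y_2,y_3,y_4$. Since $y_1/v$ divides $2y_2y_3y_4$, we have $\sum_{y_1}v^{-1/2}\ll Z^\eps Y_1^{1/2}$. Thus the term $1$ in \eqref{perplane} produces the first two terms of the proposition.

For the other term, note that $\bc,y_2,y_3,y_4$ leave only $O(Z^\eps)$ possibilities for $y_1$, because $v^2\mid f^*(\bc)\neq0$. We claim that
\begin{equation}\label{gsum}
\sum_{y_2,y_3,y_4}\ \sum_{\|\bm d\|\sim K'}\frac{g^{1/2}W}{\|\bm d\|}\ll Z^\eps Y_2Y_3Y_4\big(K'^2+K'Z\big)
\end{equation}
for $K'\ll K$, where $\bm d$ is restricted as above.

Suppose first that $d_2d_3d_4\neq0$. Pairing $(d_3,-d_2,0)$ with $(d_4,0,-d_2)$ shows that $g\mid y_2^3d_3d_4$. Similarly $g$ divides $y_3^3d_2d_4$ and $y_4^3d_2d_3$. Put $m=|y_2y_3y_4d_2d_3d_4|$. Any prime $p\mid g$ divides at least two of the six factors. Also $\nu_p(g)\leq\nu_p(m)$, as we see by considering whether or not $p$ divides all of $y_2,y_3,y_4$. So $g$ divides the squareful part $s(m)$ of $m$. We have $m\ll Y_2Y_3Y_4K'^3/W$ and $\sum_{m\leq x}s(m)^{1/2}\ll x\log(x+2)$. This gives the first term in \eqref{gsum}.

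If instead $d_4=0$, say, then there are $O(K'^2X_4/W)$ vectors $\bm d$. Here $g$ divides $y_4^3$ and $m=y_2^3d_3^2+y_3^3d_2^2\neq0$. So $g^{1/2}\leq Y_4^{1/2}\gcd(y_4,m)$, whose sum over $y_4$ is $O(Z^\eps Y_4^{3/2})$. As $X_4Y_4^{1/2}\leq Z$, this proves \eqref{gsum}.

Finally we sum over $e\ll K$ and dyadic $K'\ll K/e$. The second term of \eqref{perplane} contributes
\[
\ll Z^\eps\frac{D}{Y_1}\cdot\frac{K^2+KZ}{X_1Y_1^{3/2}}
=Z^\eps D\Big(\frac{W}{X_1Y_1^{3/2}}+\frac{W^{1/2}}{Y_1}\Big).\qedhere
\]
\end{proof}

\subsection{The fourth moment}

When $X$ and $Y$ are of similar size, we weaken the equation to a congruence modulo the cube of one $y_i$. This requires two lemmas.

\begin{lemma}\label{cong}
Let $k\in\{1,2\}$ and $q,N,Y\geq1$. The congruence $m^ky^3\equiv m'^ky'^3\pmod q$ has
\[
\ll(qNY)^\eps\big(NY+N^2Y^2/q\big)
\]
solutions with $0<|m|,|m'|\leq N$, $1\leq y,y'\leq Y$ and $\gcd(yy',q)=1$.
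\end{lemma}

\begin{proof}
Fix $e=\gcd(m^k,q)=\gcd(m'^k,q)$, and let $e_1$ be least with $e\mid e_1^k$. Divide $m,m'$ by $e_1$ and $q$ by $e$. Since $e\leq e_1^2$, this reduces us to the case $\gcd(mm',q)=1$.

Now divide each of the pairs $(m,m')$ and $(y,y')$ by its greatest common divisor, and suppose that the resulting pairs have norms $\sim N_0$ and $\sim Y_0$. There are $O(NY/(N_0Y_0))$ choices for the two divisors, and $O(\min(N_0,Y_0)^2)$ for the smaller pair. The ratio of the larger pair then has $O(q^\eps)$ values modulo $q$. Each value defines a lattice of determinant $q$, which contains $O(1+\max(N_0,Y_0)^2/q)$ coprime pairs of the required size. Multiplying these bounds gives the result.
\end{proof}

\begin{lemma}\label{third}
Let $Y\geq1$, $X\geq Y^{2/3}$ and $Y^3/8\leq q\leq Y^3$. Let $\mathcal S\subset[1,Y]$ be a set of integers prime to $q$, and put
\[
f(\beta)=\sum_{X/2<x\leq X}e(\beta x^2),\qquad\Sigma(a)=\sum_{y\in\mathcal S}f(ay^3/q).
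\]
Then $q^{-1}\sum_{a\bmod q}|\Sigma(a)|^3\ll X^\eps(X^3+X^2Y^{5/3})$.
\end{lemma}

\begin{proof}
By Lemma \ref{cong} with $k=2$, the mean square of $\Sigma(a)$ is $O(X^\eps(XY+X^2/Y))$. So we need only consider those $a$ with $|\Sigma(a)|>2XY^{2/3}$.

Suppose first that $X\leq Y$. Cauchy's inequality gives $|\Sigma(a)|^2\leq Y(XY+T(a))$, where
\[
T(a)=\sum_{y\in\mathcal S}\sum_{x\neq x'}e_q\big(ay^3(x^2-x'^2)\big).
\]
Our $a$ have $|\Sigma(a)|^2>4XY^2$, and so $|\Sigma(a)|^2\ll YT(a)$. Lemma \ref{cong} with $k=1$ and $N=X^2$ bounds the mean square of $T(a)$ by $O(X^\eps(X^2Y+X^4/Y))$. Their contribution is therefore
\[
\ll X^\eps\frac{Y^2}{XY^{2/3}}\Big(X^2Y+\frac{X^4}{Y}\Big)=X^\eps\big(XY^{7/3}+X^3Y^{1/3}\big)\ll X^{2+\eps}Y^{5/3}.
\]

Now suppose that $X>Y$. Let $n_\lambda(a)$ count the $y\in\mathcal S$ with $X/(2\lambda)<|f(ay^3/q)|\leq X/\lambda$. The terms with $|f|\leq XY^{-1/3}$ make up at most half of $|\Sigma(a)|$. So it suffices to bound
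\begin{equation}\label{level}
\frac{X^3}{q\lambda^3}\sum_{a\bmod q}n_\lambda(a)^3
\end{equation}
for each power of two $1\leq\lambda\leq Y^{1/3}$. By Dirichlet's theorem and \cite[Theorem 4.1]{Vau}, for each $\beta$ there are integers $r\geq1$ and $b$ with
\[
f(\beta)\ll X(r+X^2|r\beta-b|)^{-1/2}+X^{1/2+\eps}.
\]
Since $\lambda\leq X^{1/3}$, every $y$ counted by $n_\lambda(a)$ thus satisfies
\[
ay^3r\equiv s\pmod q\qquad\text{for some }1\leq r\ll\lambda^2,\quad s\ll q\lambda^2X^{-2}.
\]
If $s=0$, then $a/q$ has denominator $O(\lambda^2)$. There are $O(q^\eps\lambda^2)$ such $a$, and they contribute $O(X^{3+\eps})$ to \eqref{level}.

For the other $a$ we sort the $y$ according to $d=\gcd(r,q)$, and write $r=dr_1$, $s=ds_1$. The triple $(y,r_1,s_1)$ leaves $d$ choices for $a$. Two triples belonging to the same $a$ and $d$ satisfy $y^3r_1s_1'\equiv y'^3r_1's_1\pmod{q/d}$. Here $r_1s_1'$ and $r_1's_1$ are nonzero and $O(N/d^2)$, with $N=q\lambda^4X^{-2}$. Cauchy's inequality in $d$ and Lemma \ref{cong} now show that the sum of $n_\lambda(a)^2$ over these $a$ is $O(X^\eps(NY+N^2Y^2/q))$. As $n_\lambda(a)\leq Y$, their contribution to \eqref{level} is
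\[
\ll X^\eps\big(XY^2\lambda+X^{-1}Y^3\lambda^5\big)\ll X^{2+\eps}Y^{5/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{fourth}]
The integral $I(X,Y)$ counts solutions of $z_1+z_2=z_3+z_4$ with $z_i=x_i^2y_i^3$. By Cauchy's inequality it is at most $X$ times the number of solutions of $x^2(y_1^3-y_2^3)=z_3-z_4$. Separating the cases $z_3=z_4$ and $z_3\neq z_4$, we find that $I(X,Y)\ll X(XY)^{2+\eps}$. This suffices for $X\leq Y^{2/3}$.

Next let $Y^{2/3}\leq X\leq Y^{5/3}$. Writing $v=y_4$, we have $z_1+z_2\equiv z_3\pmod{v^3}$, and so
\[
I(X,Y)\leq\sum_{Y/2<v\leq Y}\frac{\mu^2(v)}{v^3}\sum_{a\bmod v^3}|S(a/v^3)|^3.
\]
Split $S$ according to $h=\gcd(y,v)$. Each part is a sum as in Lemma \ref{third}, with $q=(v/h)^3$ and with $Y/h$ in place of $Y$. Hence $I(X,Y)\ll X^\eps Y(X^3+X^2Y^{5/3})$, which suffices.

Finally let $X>Y^{5/3}$. There are $O(Y^{2+\eps})$ vectors $\by$ with square product, and by H\"older's inequality each contributes $O(X^{2+\eps})$. We sort the other solutions by $e=\gcd(x_1,\ldots,x_4)$ and put $X'=X/e$. If $X'>Y^{5/3}$, Proposition \ref{slice} bounds their number by
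\[
\ll X^\eps\big(Y^5+X'^{3/2}Y^{7/2}+X'^2Y^{5/2}\big)\ll X^\eps X'^2Y^{8/3}.
\]
If $X'\leq Y^{5/3}$, the cases already treated give the same bound. Summing over $e$ completes the proof.
\end{proof}

\section{The circle method}\label{secC}

In this section we prove Theorem \ref{thmQ}. Put $F(\bx)=\sum a_ix_i^2$ and $F^*(\bc)=A\sum c_i^2/a_i$.

\subsection{Exponential sums}
Define
\begin{equation}\label{ss}
S_q(\bc)=\sum_{\substack{k\bmod q\\ \gcd(k,q)=1}}\ \sum_{\bm b\bmod q}e_q(kF(\bm b)+\bm b\cdot\bc),\qquad
\mathfrak S_\ba=\sum_{q=1}^\infty q^{-4}S_q(\bm 0).
\end{equation}
The sum $S_q(\bc)$ is multiplicative in $q$. We always write $q=q_1q_2$ with $\gcd(q_1,2A)=1$ and $q_2\mid(2A)^\infty$, and we put $g_i=\gcd(a_i,q_2)$ and $G=g_1\cdots g_4$. There are $O((|A|R)^\eps)$ values $q_2\leq2R$. Let $\chi=(\frac{4A}{\cdot})$, a non-principal character of conductor at most $4\kappa$. The evaluation of quadratic Gauss sums gives
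\begin{equation}\label{gauss}
S_{q_1}(\bc)=q_1^2\chi(q_1)\mathfrak c_{q_1}(F^*(\bc)),\qquad|S_{q_2}(\bc)|\leq4q_2^3G^{1/2},
\end{equation}
where $\mathfrak c_q$ is Ramanujan's sum. It also shows that $S_{q_2}(\bc)=0$ unless $g_i\mid c_i$ for all $i$.

Write $|a_i|=a_i'a_i''$, where $a_i'$ is the largest divisor of $a_i$ prime to the other three coefficients, and split $g_i=g_i'g_i''$ accordingly. Admissibility gives
\begin{equation}\label{adm}
\prod_ig_i'\,g_i''^{1/2}\leq q_2,\qquad\prod_ia_i''^{1/2}=\frac{|A|}{L},\qquad G\leq\min\Big(q_2^2,\frac{q_2|A|}{L}\Big).
\end{equation}
As usual, $\sum_{k\geq0}p^{-4k}S_{p^k}(\bm 0)$ equals the density
\[
\tau_p(\ba)=\lim_{k\to\infty}p^{-3k}\#\{\bx\bmod p^k:\ p^k\mid F(\bx)\}.
\]
By \eqref{gauss} and \eqref{adm} we have $\tau_p(\ba)\ll1+\nu_p(A)$ for $p\mid2A$, and
\begin{equation}\label{ssbound}
\mathfrak S_\ba=\prod_p\tau_p(\ba)=\frac{L(1,\chi)}{L(2,\chi)}\prod_{p\mid2A}\tau_p(\ba)\ll|A|^\eps.
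\end{equation}

\begin{lemma}\label{block}
Suppose that $F^*(\bc)=0$, and fix $q_2$ and $R\geq1$. Let $\psi$ be a smooth function on $[R,2R]$ with $|\psi|\leq\Psi_0$ and $|\psi|+R|\psi'|\leq\Psi_1$. Then
\[
\sum_{q_1:\,R\leq q<2R}q^{-4}S_q(\bc)\psi(q)\ll(|A|R)^\eps\kappa^{1/4}\Big(\frac{G\Psi_0\Psi_1}{q_2R}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{gauss} the sum is $O(G^{1/2}/q_2)$ times $\sum_{q_1}\chi(q_1)\varphi(q_1)q_1^{-2}\psi(q_1q_2)$. The latter sum is trivially $O(\Psi_0)$. Writing $\varphi(n)/n=\sum_{d\mid n}\mu(d)/d$ and using the P\'olya--Vinogradov inequality, we get $\sum_{n\leq x}\chi(n)\varphi(n)/n\ll(|A|x)^\eps\kappa^{1/2}$. By partial summation the sum over $q_1$ is therefore also $O((|A|R)^\eps\kappa^{1/2}\Psi_1q_2/R)$. We take the geometric mean of the two bounds.
\end{proof}

\subsection{The delta symbol}
By \eqref{ssbound} we may assume that $B\geq2$. Put $Z=|A|B$, $Q=B^{1/2}$ and $P_i=Q/|a_i|^{1/2}$. For $0<|n|\leq B$, the equation $a_ix_i^2+a_jx_j^2=n$ has $O(Z^\eps)$ solutions of size at most $Q$. Hence allowing zero coordinates changes $R_\ba(B)$ by $O(Z^\eps B^{1/2})$.

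Let $\eta=1/Z$. Choose a smooth minorant and a smooth majorant $w$ of the indicator function of $[-1,1]$. We require each to agree with it at distance more than $\eta$ from $\pm1$, and to satisfy $w^{(j)}\ll_j\eta^{-j}$. It suffices to prove the asymptotic formula for
\[
R_w=\sum_{\bx\in\Z^4,\ F(\bx)=0}\ \prod_iw(x_i/P_i)
\]
in both cases.

By \cite[Theorem 1]{HB}, the indicator function of $n=0$ equals
\[
\frac{C_Q}{Q^2}\sum_{q=1}^\infty\mathfrak c_q(n)\,h\Big(\frac qQ,\frac n{Q^2}\Big),
\]
where $C_Q=1+O_N(Q^{-N})$ and $h(r,t)$ is a smooth function vanishing for $r>\max(1,2|t|)$. By \cite[Lemma 5]{HB},
\[
\partial_r^j\partial_t^kh(r,t)\ll_{j,k}r^{-1-j-k}\big(r^2+\min(1,r^2/t^2)\big).
\]
Fix a smooth function $u$ supported in $[-10,10]$ and equal to $1$ on $[-9,9]$, and put $p_r(\theta)=\int u(t)h(r,t)e(-\theta t)\,dt$. Then $p_r=0$ for $r>20$. Writing $T=1+|\theta|$, we have
\begin{equation}\label{pr}
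|p_r(\theta)|+r|\partial_rp_r(\theta)|\ll_N(1+r|\theta|)^{-N},\qquad p_r(\theta)=1+O(r^2T^2).
\end{equation}
The first bound follows by integration by parts. The second is \cite[Lemma 4.11]{BHB2} for $r\leq1$, and is trivial for $r>1$. Fourier inversion and Poisson summation now give
\begin{equation}\label{delta}
R_w=\frac{C_QB}{|A|^{1/2}}\sum_{q\leq20Q}\sum_{\bc\in\Z^4}q^{-4}S_q(\bc)\int_\R p_{q/Q}(\theta)\prod_iJ\Big(\sgn(a_i)\theta,\frac{c_iP_i}q\Big)d\theta,
\end{equation}
where $J(\theta,v)=\int w(t)e(\theta t^2-vt)\,dt$. The factor $C_Q$ is harmless and will be ignored.

The functions $w(t)$ and $tw(t)$ have bounded variation, uniformly in $\eta$. So the first and second derivative tests give
\begin{equation}\label{J}
|J(\theta,v)|+|\partial_vJ(\theta,v)|\ll\mathcal J(v)=T^{-1/2}\min(1,T/|v|).
\end{equation}
For $|v|\geq8T$, integration by parts also gives $J(\theta,v)\ll_N(\eta|v|)^{-N}$.

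\subsection{The main term}
Let $\sigma(w)=\int\prod_iJ(\sgn(a_i)\theta,0)\,d\theta$. Replacing $w$ by the indicator function of $[-1,1]$ changes each factor by $O(\eta)$, while the other three factors are $O(T^{-1/2})$. Hence $\sigma(w)=\sigma_\infty(\ba)+O(\eta)$.

For $\bc=\bm 0$, write the integral in \eqref{delta} as $\sigma(w)+\psi(q)$, for all real $q\geq1$. By \eqref{pr} and \eqref{J} we have $\psi(q)\ll\min(1,q/Q)$ and $q\psi'(q)\ll1$. By Lemma \ref{block} and \eqref{adm}, the contribution of $\psi$ from $R\leq q<2R$ is
\[
\ll(|A|R)^\eps\frac{B\kappa^{1/4}}{L^{1/2}}\min(R^{-1/2},Q^{-1/2}).
\]
Summing over all dyadic $R$ and using \eqref{ssbound}, we see that $\bc=\bm 0$ gives the main term of Theorem \ref{thmQ} with an acceptable error.

\subsection{The error term}
For $\bc\neq\bm 0$ it suffices to treat a single $q_2$ and a single range $R\leq q<2R$ with $R\ll Q$. By the rapid decay of $p_r$ and $J$, we may restrict to $|\theta|\leq Z^\eps Q/R$ and $|\bc|\leq Z^3$, with an error $O(1)$. Put $v_i=c_iP_i/R$ and $\tau=TR/Q$, so that $\tau\ll Z^\eps$. For any positive integer $m$ we have
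\begin{equation}\label{csum}
\sum_{0<|c_i|\leq Z^3,\ m\mid c_i}\min(1,T/|v_i|)\ll Z^\eps\tau\frac{|a_i|^{1/2}}m.
\end{equation}

\subsubsection*{Terms with $F^*(\bc)\neq0$}
Since $|\mathfrak c_q(n)|\leq\gcd(q,n)$, we deduce from \eqref{gauss} that $\sum_{q_1}q^{-4}|S_q(\bc)|\ll Z^\eps G^{1/2}/R$. By \eqref{csum},
\[
g_i^{1/2}\sum_{g_i\mid c_i}\mathcal J(v_i)\ll Z^\eps T^{-1/2}|a_i|^{1/2},
\]
and we gain a further factor $\tau$ if $c_i=0$ is omitted. Some $c_i$ is nonzero, so these terms contribute
\[
\ll Z^\eps\frac BR\int\tau T^{-2}\,d\theta=Z^\eps\frac BQ\int T^{-1}\,d\theta\ll Z^\eps B^{1/2}.
\]

\subsubsection*{Terms with $F^*(\bc)=0$}
For fixed $\theta$ and $\bc$, apply Lemma \ref{block} to the integrand in \eqref{delta}. By \eqref{pr} and \eqref{J} we may take $\Psi_0\asymp\prod_i\mathcal J(v_i)$ and $\Psi_1\asymp(1+|\bm v|)\Psi_0$. The contribution is thus
\begin{equation}\label{dual}
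\ll\frac{Z^\eps B\kappa^{1/4}}{(|A|q_2R)^{1/2}}\int G^{1/2}\Omega(\theta)\,d\theta,\qquad
\Omega(\theta)=\sum_{\substack{\bc\neq\bm 0,\ g_i\mid c_i\\ F^*(\bc)=0}}(1+|\bm v|)^{1/2}\prod_i\mathcal J(v_i).
\end{equation}

For non-negative weights $\phi_i$ supported on $|c|\leq Z^3$ we have
\begin{equation}\label{hua}
\sum_{F^*(\bc)=0}\prod_i\phi_i(c_i)\leq\prod_i\Big(\int_0^1\Big|\sum_c\phi_i(c)e(\alpha c^2)\Big|^4d\alpha\Big)^{1/4}\ll Z^\eps\prod_i\|\phi_i\|_2,
\end{equation}
because an integer up to $2Z^6$ is a sum of two squares in $O(Z^\eps)$ ways.

The equation $F^*(\bc)=0$ forces $a_i'\mid c_i^2$. So in $\Omega(\theta)$ each $c_i$ is a multiple of a fixed integer $m_i\geq a_i'^{1/2}g_i''$, and $1+|a_i|^{1/2}/m_i\leq2(a_i''/g_i'')^{1/2}$. Consider the terms with $|\bm v|=|v_j|$, so that $c_j\neq0$. For $i\neq j$ take $\phi_i=\mathcal J(v_i)$ on the multiples of $m_i$. Take $\phi_j=(1+|v_j|)^{1/2}\mathcal J(v_j)$ on the nonzero multiples of $m_j$. By \eqref{csum},
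\[
\|\phi_i\|_2^2\ll Z^\eps T^{-1}(a_i''/g_i'')^{1/2}\quad(i\neq j),\qquad
\|\phi_j\|_2^2\ll Z^\eps\tau(a_j''/g_j'')^{1/2}.
\]
It now follows from \eqref{hua} and \eqref{adm} that
\[
G^{1/2}\Omega(\theta)\ll Z^\eps\tau^{1/2}T^{-3/2}\prod_ig_i'^{1/2}(g_i''a_i'')^{1/4}\leq\frac{Z^\eps}T\Big(\frac{Rq_2|A|}{QL}\Big)^{1/2}.
\]
Hence the contribution in \eqref{dual} is $O(Z^\eps B^{3/4}\kappa^{1/4}L^{-1/2})$. This completes the proof of Theorem \ref{thmQ}.

\section{Proof of Theorem \ref{thm3}}

We first insert the primitivity condition and identify the constant.

\begin{lemma}\label{prim}
Let $\by\in\mathcal Y$. Then $c_\by\ll|\Delta|^{-3/2+\eps}$. If $|\Delta|\leq B$, then
\[
N_\by(B)=c_\by B+O\big(B^{1/2+\eps}+B^{3/4+\eps}\rad(\Delta)^{-5/4}\big).
\]
\end{lemma}

\begin{proof}
A square-free $d$ divides every $z_i$ if and only if $x_i=dx_i'/\gcd(d,y_i)$ with integers $x_i'$. In that case $z_i=d^2a_i(d)x_i'^2$, where $a_i(d)=y_i^3/\gcd(d,y_i)^2$. Allowing for the signs of the $x_i$, we obtain
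\[
N_\by(B)=\frac1{16}\sum_{d\leq B^{1/2}}\mu(d)R_{\ba(d)}(B/d^2).
\]
The vector $\ba(d)$ is admissible, with $\kappa\leq\rad(\Delta)$ and $L=\rad(\Delta)^3/\gcd(d,\Delta)^2$. Since $\sum_d\mu^2(d)d^{-3/2}\gcd(d,\Delta)\ll|\Delta|^\eps$, the error terms from Theorem \ref{thmQ} have an acceptable sum.

Put $\gamma(d)=d^{-2}\prod_i\gcd(d,y_i)$. The main terms add up to
\[
\frac{\sigma_\infty(\by)B}{16|\Delta|^{3/2}}\sum_{d\leq B^{1/2}}\mu(d)\gamma(d)\mathfrak S_{\ba(d)}.
\]
By \eqref{ssbound} and the bound $\gamma(d)\leq|\Delta|d^{-2}$, completing the sum costs $O(B^{1/2})$. The completed sum is $O(|\Delta|^\eps)$, since $\gamma(p)\leq1$ for $p\mid\Delta$ and $\gamma(p)=p^{-2}$ otherwise.

The density $\tau_p$ is unchanged when a coefficient is multiplied by the square of a $p$-adic unit. So $\tau_p(\ba(d))$ depends only on whether $p\mid d$, and the completed sum equals
\[
\prod_p\big(\tau_p(\ba(1))-\gamma(p)\tau_p(\ba(p))\big).
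\]
The substitution above with $d=p$ has index $p^4/\prod_i\gcd(p,y_i)$, and it removes a factor $p^2$ from the form. Thus $\gamma(p)\tau_p(\ba(p))$ is the density of the solutions with $p\mid x_iy_i$ for all $i$. The factor at $p$ is therefore $\sigma_p(\by)$.
\end{proof}

\subsection{The upper bounds}
There are $O(n^\eps)$ vectors $\by\in\mathcal Y$ with $|\Delta|=n$, and likewise with $\rad(\Delta)=n$. So for $1\leq D\leq B$, Lemma \ref{prim} gives
\[
\mathcal E(B)\ll B^\eps\big(DB^{1/2}+B^{3/4}+BD^{-1/2}\big)+M(B,D).
\]
Taking $D=B^{4/9}$ and using Proposition \ref{tailU}, we obtain $\mathcal E(B)\ll B^{18/19+\eps}$. Under Vojta's inequality we take $D=B^{1/3}$, and Proposition \ref{tailV} gives $\mathcal E(B)\ll B^{5/6+\eps}$.

\subsection{The lower bound}
Let $\by=(1,1,-1,\ell)$, where $\ell$ is an odd prime. The form is indefinite, so $\sigma_\infty(\by)$ is a positive absolute constant. Hensel's lemma gives $\sigma_\ell(\by)=1-\ell^{-2}$. It also gives $\sigma_2(\by)\gg1$, on taking $x_3$ odd and $x_2,x_4$ divisible by $4$. For the other primes $\sigma_p(\by)=(1-p^{-2})\tau_p(\ba(1))$. The product of these factors is $\gg L(1,\chi)$, which is $\gg\ell^{-\eps}$ by Siegel's theorem. Hence $c_\by\gg\ell^{-3/2-\eps}$. As every $c_\by$ is non-negative, this shows in particular that $c>0$.

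On the other hand, $N_\by(B)=0$ when $\ell>B^{1/3}$. Therefore
\[
\mathcal E(B)\gg B\sum_{\ell>B^{1/3}}\ell^{-3/2-\eps}\gg B^{5/6-\eps}.
\]
This completes the proof of Theorem \ref{thm3}, and with it the proofs of Theorems \ref{thm1} and~\ref{thm2}.

\end{document}
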